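\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsmath,amsthm,amssymb,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Lscr}{\mathcal{L}}
\newcommand{\Nscr}{\mathcal{N}}
\newcommand{\Lloc}{L^2_{\rm loc}[0,\infty)}
\newcommand{\re}{\operatorname{Re}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\begin{frontmatter}

\title{Optimal decay rates for a linearized\\ water waves system}
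\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast small amplitude gravity waves in a rectangular
tank can be brought to rest by a wave maker with a scalar input, acting
on a lateral wall. Under a nondegeneracy condition on the profile of the
wave maker, Su, Tucsnak and Weiss proved that the collocated feedback
makes the norm of the state decay like $t^{-1/6}$, for initial states in
the domain of the generator. Under the same condition we construct a
sampled nonlinear feedback which gives the decay $t^{-2/3}$. If the
profile is bounded, then no choice of the input does better. The
nonlinearity is unavoidable: the critical exponent is $1/2$ for linear
control laws, $1/3$ for bounded feedback operators and $1/4$ for the
collocated feedback. For an arbitrary profile we also characterize, by
the convergence of a series, all the rates that a static linear feedback
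can achieve. The exponent $2/3$ comes from a dispersive estimate and
from the modes whose wave numbers are perfect squares.
\end{abstract}

\end{frontmatter}

\section{Notation}\label{sec:notation}

We write $\NN=\{1,2,\dots\}$ and $\ZZ^*=\ZZ\setminus\{0\}$. A
\emph{dyadic number} is an element of $\{\frac12,1,2,4,\dots\}$. The
space of bounded linear operators from $Y$ to $Z$ is $\Lscr(Y,Z)$.

The relation $a\lesssim b$ means that $a\leq Cb$, where $C$ may depend
on the data that have been fixed (profile, exponents, cutoff functions,
feedback operator, rate), but not on time, frequencies, indices or
states. We write $a\asymp b$ if $a\lesssim b\lesssim a$, and $a\sim b$
if $a/b\to1$.

The Fourier transform is $\hat v(\om)=\int_\RR e^{-i\om t}v(t)\dd t$.
For a function $a$ of $\om$, we denote by $a(D)$ the operator that
multiplies $\hat v$ by $a$. If $a\in C_c^\infty(\RR)$, this is the
convolution with the \emph{kernel}
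$\frac1{2\pi}\int a(\om)e^{i\om t}\dd\om$.

\section{The water wave model and its modal form}\label{sec:model}

This work concerns small amplitude gravity waves in the tank
$\Omega=(0,\pi)\times(-1,0)$, with a wave maker on the wall $x=0$. We
refer to Lannes \cite{Lannes} for the modelling. Let $\zeta$ be the
elevation of the surface and let $\phi$ be the time derivative of the
velocity potential. For $t\geq0$ and $(x,y)\in\Omega$ they satisfy
\begin{equation}\label{eq:model}
\left\{\begin{aligned}
&\Delta\phi(t,x,y)=0,\\
&\phi(t,x,0)=-\zeta(t,x),\qquad \partial_y\phi(t,x,0)=\ddot\zeta(t,x),\\
&\partial_x\phi(t,0,y)=-h(y)u(t),\\
&\partial_x\phi(t,\pi,y)=\partial_y\phi(t,x,-1)=0.
\end{aligned}\right.
\end{equation}
Here $u$ is the scalar input. The \emph{profile} $h$ is, throughout the
paper, a real function in $L^2[-1,0]$ with mean zero. The control theory
of such systems goes back to Reid and Russell \cite{RR} and to Mottelet
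\cite{Mottelet}. We use the setting of Su, Tucsnak and Weiss \cite{STW},
which we now recall.

For $k\in\ZZ^*$ put
\[
\mu_k=\operatorname{sign}(k)\sqrt{k\tanh k},\qquad
\varphi_k(x)=\sqrt{2/\pi}\,\cos(kx).
\]
The state space $X$ consists of the pairs $(\zeta,w)$ of functions in
$L^2[0,\pi]$ with mean zero for which
\[
\|(\zeta,w)\|^2=\sum_{k\in\NN}\left(\mu_k^2
|\langle\zeta,\varphi_k\rangle|^2+|\langle w,\varphi_k\rangle|^2\right)
<\infty .
\]
The vectors
$e_k=\frac1{\sqrt2}\big(\frac{1}{i\mu_k}\varphi_k,\varphi_k\big)$,
$k\in\ZZ^*$, form an orthonormal basis of $X$, and we write
$z_k=\langle z,e_k\rangle$. For $r\in[0,1]$, $X_r$ is the space of those
$z\in X$ for which
\[
\|z\|_r^2=\sum_{k\in\ZZ^*}|\mu_k|^{2r}|z_k|^2<\infty .
\]
Let $A$ be the skew-adjoint operator with domain $X_1$ such that
$Ae_k=i\mu_ke_k$, and let $\TT$ be the unitary group that it generates.
The norm $\|z\|_1=\|Az\|$ is equivalent to the graph norm of $A$.
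Finally, let
\begin{equation}\label{eq:bk}
b_k=-\frac1{\sqrt\pi}\int_{-1}^0h(y)\,\frac{\cosh[k(y+1)]}{\cosh k}\dd y
\qquad(k\in\ZZ^*).
\end{equation}

\begin{theorem}[{\cite[Theorem 2.4 and Section 6]{STW}}]
The formula $Bu=u\sum_kb_ke_k$ defines an operator $B\in\Lscr(\CC,X)$.
For every initial state $z_0\in X$ and every $u\in\Lloc$, the system
\eqref{eq:model} has a unique weak solution, and its state
$z=(\zeta,\dot\zeta)$ is given by
\begin{equation}\label{eq:duhamel}
\TT_{-t}z(t)=z_0+\int_0^t\TT_{-s}Bu(s)\dd s .
\end{equation}
\end{theorem}

In coordinates, \eqref{eq:duhamel} reads
\begin{equation}\label{eq:modal}
\dot z_k=i\mu_kz_k+b_ku\qquad(k\in\ZZ^*).
\end{equation}
The profile is called \emph{strategic} if $b_k\neq0$ for all $k$. If
$b_k=0$, then $|z_k(t)|$ is constant for every input, so that no
stabilization is possible.

\section{Statement of the main results}\label{sec:main}

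We compare several ways of choosing the input.

\begin{definition}
A \emph{rate} is a nonincreasing function $f:[0,\infty)\to(0,\infty)$
that tends to zero. A \emph{control law} is any map that assigns an
input $u\in\Lloc$ to each $z_0\in X_1$. It \emph{achieves} the rate $f$
if there is $M>0$ such that the resulting trajectories satisfy
\begin{equation}\label{eq:achieve}
\|z(t)\|\leq Mf(t)\|z_0\|_1\qquad(z_0\in X_1,\ t\geq0).
\end{equation}
Two kinds of control laws are given by feedback.
\begin{enumerate}
\item A \emph{static feedback of order} $r\in[0,1]$ is an operator
$F\in\Lscr(X_r,\CC)$ such that $A+BF$, with domain $X_1$, generates a
$C_0$-semigroup $\TT^F$ on $X$. The input is $u(t)=F\TT^F_tz_0$. Order
zero means bounded feedback.
\item A \emph{sampled feedback} consists of times $0=t_0<t_1<\cdots$
tending to infinity and of Lipschitz maps
$\mathcal F_n:X\to C[t_n,t_{n+1}]$. The input on $[t_n,t_{n+1})$ is
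$\mathcal F_n(z(t_n))$. The feedback is \emph{linear} if every
$\mathcal F_n$ is linear.
\end{enumerate}
A feedback of either kind is \emph{strongly stabilizing} if
$\|z(t)\|\lesssim\|z_0\|$ and $z(t)\to0$ for all $z_0\in X$.
\end{definition}

For $p>\frac12$ we consider the two conditions
\[
({\rm L}_p)\quad \inf_{k\in\NN}k^p|b_k|>0,\qquad\qquad
({\rm U}_p)\quad \sup_{k\in\NN}k^p|b_k|<\infty .
\]
The main result of \cite{STW}, Theorem 3.3, has three parts. No bounded
feedback is exponentially stabilizing. The collocated feedback $F=-B^*$
is strongly stabilizing if and only if $h$ is strategic. Under
$({\rm L}_1)$, this feedback achieves the rate $(1+t)^{-1/6}$.

Our first result gives the best rate that can be obtained by any means.

\begin{theorem}\label{th:main}
Let $p>\frac12$ and $\alpha_p=\min\big\{1,\frac{2}{4p-1}\big\}$, so that
$\alpha_1=\frac23$.
\begin{enumerate}
\item If $({\rm L}_p)$ holds, then there is a strongly stabilizing
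sampled feedback such that, for some $M>0$ and all $z_0\in X_1$,
$t\geq0$,
\[
\|z(t)\|\leq\frac{M}{(1+t)^{\alpha_p}}\,\|z_0\|_1,\qquad
|u(t)|\leq M\|z_0\|_1 .
\]
\item If $({\rm U}_p)$ holds and $f$ is a rate with
$f(t)=o(t^{-\alpha_p})$, then there is $z_0\in X_1$ for which no input
$u\in\Lloc$ gives $\|z(t)\|=O(f(t))$. If $f(t)=o(1/t)$, this is true for
every profile.
\item If $({\rm L}_p)$ holds, then a strongly stabilizing linear sampled
feedback achieves the rate $(1+t)^{-1/(2p)}$. If $({\rm U}_p)$ holds,
then no linear control law achieves a rate $f(t)=o(t^{-1/(2p)})$.
\end{enumerate}
\end{theorem}

The second assertion puts no restriction on the size of the input. The
linear control laws in the third assertion include those produced by
dynamic or time-varying linear controllers.

Our second result treats static feedback, with no assumption on the size
of $b_k$. To a rate $f$ we associate the nonincreasing function
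\begin{equation}\label{eq:sharp}
f^\sharp(s)=\sup_{t\geq1}\ \frac1t\log\frac1{sf(t)}\ \in(0,\infty]
\qquad(s>0).
\end{equation}
Thus $\sigma\geq f^\sharp(s)$ if and only if $e^{-\sigma t}\leq sf(t)$
for all $t\geq1$.

\begin{theorem}\label{th:static}
Let $h$ be any strategic profile.
\begin{enumerate}
\item A rate $f$ is achieved by a static feedback of order $r\in[0,1]$
if and only if
\begin{equation}\label{eq:series}
\sum_{k\in\NN}\frac{f^\sharp(M\sqrt k)^2}{k^r\,b_k^2}<\infty
\qquad\text{for some }M>0 .
\end{equation}
The feedback can then be chosen strongly stabilizing. For
$f(t)=(1+t)^{-\alpha}$, $\alpha>0$, the condition is
$\sum_{k\in\NN}k^{-r-1/\alpha}\,b_k^{-2}<\infty$.
\item Let $F=-B^*$ and $\Theta(t)=\sup_{k\in\NN}k^{-1/2}e^{-b_k^2t}$.
For every $\e\in(0,1)$ and all sufficiently large $t$,
\[
(1-\e)\,\Theta((1+\e)t)\leq\|\TT^F_t\|_{\Lscr(X_1,X)}
\leq(1+\e)\,\Theta((1-\e)t).
\]
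\end{enumerate}
\end{theorem}

Since $\sup_{k\in\NN}k^{-1/2}\exp(-ctk^{-2p})\asymp t^{-1/(4p)}$ for
fixed $c>0$ and $t\geq1$, the two theorems have the following
consequence.

\begin{corollary}\label{cor:table}
Assume $({\rm L}_p)$ and $({\rm U}_p)$. For each class of control laws
below, the table gives the supremum of the exponents $\alpha$ such that
$(1+t)^{-\alpha}$ can be achieved.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\upshape
\begin{tabular}{lccc}
\hline
Control law & Exponent & $p=1$ & Attained\\
\hline
$F=-B^*$ & $1/(4p)$ & $1/4$ & yes\\
bounded static feedback & $1/(2p+1)$ & $1/3$ & no\\
static feedback of order $1$ & $1/(2p)$ & $1/2$ & no\\
any linear law & $1/(2p)$ & $1/2$ & yes\\
any law & $\alpha_p$ & $2/3$ & yes\\
\hline
\end{tabular}
\end{center}
The rates declared achievable remain so under $({\rm L}_p)$ alone.
\end{corollary}

\begin{remark}
Every bounded profile satisfies $({\rm U}_1)$. The column $p=1$
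therefore applies to all the bounded profiles for which \cite{STW}
obtains the exponent $\frac16$. For example, $h(y)=y+\frac12$ gives
$b_k\sim-1/(2\sqrt\pi\,k)$, and then Theorem~\ref{th:static} yields
$\|\TT^{-B^*}_t\|_{\Lscr(X_1,X)}\sim(\pi/(et))^{1/4}$.

Every $p>\frac12$ occurs. Take $h(y)=|y|^{p-1}$ on $(-\frac12,0)$ and,
on $(-1,-\frac12)$, the negative constant that makes the mean zero. This
profile is strategic because $\cosh[k(y+1)]$ increases with $y$, and
$b_k\sim-\Gamma(p)k^{-p}/\sqrt\pi$.
\end{remark}

\begin{remark}
The exponent $\frac16$ in \cite{STW} comes from the wave packet theorem
of Chill, Paunonen, Seifert, Stahn and Tomilov \cite{CPSST}. That
theorem is sharp for uniformly separated eigenvalues, whereas here
$\mu_{k+1}-\mu_k\to0$.

The closest predecessors of Theorem~\ref{th:static} concern pole
placement. Square summability of the eigenvalue shifts divided by $b_k$
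is the classical condition of Sun \cite{Sun}; see also Xu and Sallet
\cite{XS} and, for unbounded feedback, Lasiecka and Triggiani \cite{LT}.
Reid \cite{Reid83,Reid87} studied this question for water waves. Under a
smoothness condition on the wave maker, he showed that such shifts are
realized by a bounded feedback with a basis of eigenvectors. For $r=0$,
the sufficiency of \eqref{eq:series} is close to his result. Pole
placement has been used for polynomial stabilization of a wave equation
by Paunonen \cite{Pau}. We do not use these results, but
Section~\ref{sec:eigen} follows the usual approach through the
characteristic equation of a rank one perturbation. We know of no
earlier version of Theorem~\ref{th:main}.
\end{remark}

\begin{remark}
Here is an informal explanation of the exponent $\frac23$. A unit vector
of $X_1$ with frequencies near $\rho$ has norm about $1/\rho$ in $X$. An
input of amplitude one that oscillates at frequency $\rho$ displaces the
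lowest mode by about $1/\rho$, so a larger input would make the state
grow. During a time of order $\rho$, an input of amplitude one can
remove an amount $\rho^{-3/2}$ from any such state
(Proposition~\ref{prop:pulse}). This leads to the total time
$\rho^{3/2}$. It cannot be shortened, because the frequencies
$\mu_{n^2}$ are exponentially close to the integers $n$, and the input
acts on a suitable sum of these modes only near the times in $2\pi\ZZ$.
Arithmetic progressions of frequencies are a familiar obstruction in the
theory of large values of exponential sums; see the survey by Guth
\cite{Guth}.
\end{remark}

\begin{remark}
The feedback that attains $\alpha_p$ is sampled. We do not claim that a
law $u(t)=\mathcal F(z(t))$ attains it. Also, when $|b_k|$ is not
comparable to a power of $k$, the upper and lower bounds in
Theorem~\ref{th:main} need not meet.
\end{remark}

\section{Some background on the frequencies and on oscillatory
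integrals}\label{sec:background}

We first interpolate the sequences $(\mu_k)$ and $(b_k)$ by smooth
functions. Let $\kappa$ be the odd function on $\RR\setminus\{0\}$,
positive on $(0,\infty)$, such that
$\kappa(\om)\tanh\kappa(\om)=\om^2$. Let
\[
\beta(\om)=-\frac1{\sqrt\pi}\int_{-1}^0h(y)\,
\frac{\cosh[\kappa(\om)(y+1)]}{\cosh\kappa(\om)}\dd y .
\]
Then $\beta$ is real and even, and
\begin{equation}\label{eq:interp}
\kappa(\mu_k)=k,\qquad\beta(\mu_k)=b_k\qquad(k\in\ZZ^*).
\end{equation}

\begin{lemma}\label{lem:symbols}
For every integer $n\geq0$ and all $\om\geq\frac18$,
\begin{equation}\label{eq:symbols}
|\partial_\om^n(\kappa(\om)-\om^2)|\leq C_ne^{-\om},\qquad
|\beta^{(n)}(\om)|\leq C_n\om^{-1-n}.
\end{equation}
Moreover, for $j,k\in\ZZ^*$,
\begin{equation}\label{eq:gap}
|\mu_k|\asymp|k|^{1/2},\qquad |b_k|\lesssim|k|^{-1/2},\qquad
|\mu_j-\mu_k|\asymp\frac{|j-k|}{|\mu_j|+|\mu_k|}.
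\end{equation}
\end{lemma}

\begin{proof}
The function $x\tanh x$ has a positive derivative for $x>0$, and
$x\tanh x-x$ is $O(e^{-x})$ together with all its derivatives. This
gives the estimate on $\kappa$ and the first and third relations in
\eqref{eq:gap}. Next,
\[
\frac{\cosh[x(y+1)]}{\cosh x}
=e^{xy}+\frac{e^{-x(y+2)}-e^{x(y-2)}}{1+e^{-2x}} .
\]
The last fraction and its derivatives in $x$ are $O(e^{-x})$, uniformly
for $y\in[-1,0]$. The norm of $y^ne^{xy}$ in $L^2[-1,0]$ is
$O(x^{-n-1/2})$. The Cauchy--Schwarz inequality and the chain rule give
the estimate on $\beta$, and hence the one on $b_k$.
\end{proof}

We use the following form of Ingham's inequalities, due to Montgomery
and Vaughan \cite{MV}. If finitely many real numbers $\nu_k$ are at
mutual distance at least $\delta>0$, then for every bounded interval $J$
\begin{equation}\label{eq:MV}
\left|\int_J\Big|\sum_ka_ke^{i\nu_kt}\Big|^2\dd t
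-|J|\sum_k|a_k|^2\right|\leq\frac{2\pi}\delta\sum_k|a_k|^2 .
\end{equation}

\begin{lemma}\label{lem:moments}
There is $L_0\geq1$ such that the following holds for every dyadic
$\rho$, with $k$ ranging over the indices for which $|\mu_k|\leq16\rho$.
\begin{enumerate}
\item For every family $(a_k)$ there is $g\in L^2(\RR)$, depending
linearly on $(a_k)$ and supported in $[-L_0\rho,L_0\rho]$, such that
$\hat g(\mu_k)=a_k$ and
$\|g\|_{L^2}\lesssim\rho^{-1/2}\|(a_k)\|_{l^2}$.
\item If $|J|\lesssim\rho$ and $w\in L^2(\RR)$, then
$\sum_k\big|\int_Je^{-i\mu_kt}w(t)\dd t\big|^2\lesssim\rho\|w\|_{L^2}^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:gap}, we may apply \eqref{eq:MV} with
$\delta\asymp1/\rho$. For large $L_0$, the Gram matrix of the functions
$e^{i\mu_kt}$ on $[-L_0\rho,L_0\rho]$ is therefore bounded below by
$\rho I$. We take for $g$ the solution of least norm. The second
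assertion is dual to the upper bound in \eqref{eq:MV}.
\end{proof}

By an \emph{amplitude at scale} $\rho$ we mean a smooth function $a$,
supported in $\{\rho/2\leq|\om|\leq4\rho\}$, such that
$|a^{(n)}|\leq C_n$ for all $n\geq0$. The constants $C_n$ are understood
to be independent of $\rho$ and of any other parameter in $a$.

\begin{lemma}\label{lem:osc}
There is $L_1\geq2$ such that, for every dyadic $\rho$ and every
amplitude $a$ at scale $\rho$, the integrals
\[
I_l(t)=\int_\RR a(\om)\,e^{i\om t+2\pi il\kappa(\om)}\dd\om
\qquad(l\in\{-1,0,1\})
\]
satisfy
\begin{align}
|I_{\pm1}(t)|&\lesssim1 &&(t\in\RR),\label{eq:disp}\\
|I_l(t)|+|I_l'(t)|&\leq C_N|t|^{-N}
&&(|t|\geq L_1\rho,\ N\in\NN).\label{eq:tail}
\end{align}
\end{lemma}

\begin{proof}
Put $\Phi(\om)=\om t+2\pi l\kappa(\om)$. By \eqref{eq:symbols}, on the
support of $a$ we have $|\kappa'|\lesssim\rho$, and each derivative of
$\Phi$ of order at least two is bounded. If $L_1$ is large and
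$|t|\geq L_1\rho$, then $|\Phi'|\geq|t|/2$. Repeated integration by
parts gives \eqref{eq:tail}, the powers of $\rho$ being absorbed because
$\rho\leq|t|$.

The estimate \eqref{eq:disp} is trivial for bounded $\rho$. For large
$\rho$ we have $|\Phi''|\asymp1$ on both intervals that carry $a$. Let
$\psi\in C_c^\infty(\RR)$ equal $1$ on $[-1,1]$. The function
$a\,\psi(\Phi')$ is supported in a set of measure $O(1)$. For
$a\,(1-\psi(\Phi'))$, two integrations by parts give the bound
$C\int|\Phi'|^{-2}\dd\om$, the integral being taken over the part of
these intervals where $|\Phi'|\geq1$. Taking $\Phi'$ as a new variable,
we see that this is $O(1)$.
\end{proof}

\section{Inputs acting on one band of frequencies}\label{sec:pulses}

In this section we construct the feedback maps for
Theorem~\ref{th:main}. The main tool is the unitary operator
\[
U=e^{2\pi i\kappa(D)}\quad\text{on }L^2(\RR).
\]
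It shifts each frequency by the time that the corresponding wave needs
to cross the tank and return. By \eqref{eq:interp}, it does not change
the values $\hat v(\mu_k)$, so $v$ and $Uv$ have the same total effect
on the state. On the other hand, $U$ disperses a concentrated signal, as
the Schr\"odinger group does. We shall apply $U$ only to the part of the
input that is too large. This is the one nonlinear step.

Fix $\theta\in C_c^\infty(-2L_0,2L_0)$ with $0\leq\theta\leq1$ and
$\theta=1$ on $[-L_0,L_0]$, and put $\theta_\rho(t)=\theta(t/\rho)$.

\begin{lemma}\label{lem:split}
Let $q$ be a real amplitude at scale $\rho$ and let
$Eg=q(D)(\theta_\rho g)$. Every $g\in L^2(\RR)$ has a decomposition
$g=g_1+g_2$ such that
\[
\|g_1\|_{L^2},\ \|g_2\|_{L^2}\leq\|g\|_{L^2},\qquad
\|Eg_1\|_{L^\infty}+\|UEg_2\|_{L^\infty}\lesssim\|g\|_{L^2}.
\]
The map $g\mapsto g_1$ is Lipschitz and positively homogeneous.
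\end{lemma}

\begin{proof}
We have $(UEg)(t)=\langle g,c_t\rangle_{L^2}$, where
\[
c_t(s)=\frac{\theta_\rho(s)}{2\pi}\int_\RR q(\om)\,
e^{i\om(s-t)-2\pi i\kappa(\om)}\dd\om .
\]
Fourier inversion for $\theta^2$ gives
\[
(Ec_t)(s)=\frac1{4\pi^2}\int_\RR\widehat{\theta^2}(\nu)\,e^{i\nu s/\rho}
\int_\RR q\Big(\om+\frac\nu\rho\Big)q(\om)\,
e^{i\om(s-t)-2\pi i\kappa(\om)}\dd\om\dd\nu .
\]
The function $q(\om+\nu/\rho)q(\om)$ is an amplitude at scale $\rho$,
uniformly in $\nu$. By \eqref{eq:disp}, there is $C_*>0$, independent of
$\rho$ and $t$, such that $\|Ec_t\|_{L^\infty}\leq C_*$.

The set $\mathcal C=\{c\in L^2(\RR):\|Ec\|_{L^\infty}\leq1\}$ is closed,
convex and invariant under multiplication by complex numbers of modulus
one. Suppose that $\|g\|_{L^2}=1$. Let $g_1$ be the point of
$\mathcal C$ nearest to $g$, and let $g_2=g-g_1$. Then
$\|Eg_1\|_{L^\infty}\leq1$ and
\[
\re\langle g_2,c\rangle\leq\re\langle g_2,g_1\rangle
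\qquad(c\in\mathcal C).
\]
Taking $c=0$, we get $\|g_1\|_{L^2}^2+\|g_2\|_{L^2}^2\leq1$. Hence
$|\langle g_2,c\rangle|\leq1$ for all $c\in\mathcal C$. The choice
$c=c_t/C_*$ gives $|(UEg_2)(t)|\leq C_*$.

We extend $g\mapsto g_1$ from the unit sphere by positive homogeneity.
The extension is Lipschitz, because the projection onto a closed convex
set is nonexpansive.
\end{proof}

In the rest of this section we assume $({\rm L}_p)$ and we treat two
cases together:
\[
\gamma=\frac1{\alpha_p}=\max\Big\{1,2p-\frac12\Big\}\quad
\text{(nonlinear case)},\qquad \gamma=2p\quad\text{(linear case)}.
\]
We denote by $P_\rho$ and $P_{\geq\rho}$ the orthogonal projections in
$X$ onto the modes with $\rho\leq|\mu_k|<2\rho$ and with
$|\mu_k|\geq\rho$, respectively. We put $L=4L_0+2L_1$.

\begin{proposition}\label{prop:pulse}
For every dyadic $\rho$ and every $\xi\in P_\rho X$ there is a Schwartz
function $v$ such that
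\begin{gather}
\int_\RR\TT_{-s}Bv(s)\dd s=\xi,\qquad
\|v\|_{L^\infty}\lesssim\rho^\gamma\|\xi\|,\label{eq:pulse1}\\
|v(t)|+|v'(t)|\lesssim|t|^{-3}\|\xi\|\qquad(|t|\geq L\rho),
\label{eq:pulse2}\\
\Big\|\int_J\TT_{-s}Bv(s)\dd s\Big\|\lesssim\rho^{\gamma-1}\|\xi\|
\qquad\text{for every interval }J.\label{eq:pulse3}
\end{gather}
The map $\xi\mapsto v$ is Lipschitz with values in $L^\infty(\RR)$, and
it is linear in the linear case.
\end{proposition}

\begin{proof}
The construction will be positively homogeneous, so in the estimates we
assume that $\|\xi\|=\rho^{-\gamma}$. Put $\eta=\rho^{\gamma-1-2p}$ and
$m=\rho^{2p-1/2-\gamma}$. Since $\gamma\geq1$ and
$\gamma\geq2p-\frac12$,
\begin{equation}\label{eq:etam}
\eta\gtrsim\rho^{-2p},\qquad\eta\gtrsim\rho^{-3/2},\qquad
m\lesssim1,\qquad\eta m=\rho^{-3/2}.
\end{equation}
Fix an even smooth function $\chi$ with values in $[0,1]$, supported in
$\{\frac12\leq|\om|\leq4\}$ and equal to $1$ on $\{1\leq|\om|\leq2\}$.
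Define
\[
q(\om)=\chi(\om/\rho)\left(1+\beta(\om)^2/\eta^2\right)^{-1/2}.
\]
The second factor deals with the frequencies where $|\beta|$ is much
larger than the lower bound in $({\rm L}_p)$. By \eqref{eq:symbols} and
\eqref{eq:etam}, each derivative of $\beta/\eta$ of order at least one
is $O(1)$ on the support of $q$. All derivatives of $(1+x^2)^{-1/2}$ are
bounded on $\RR$. Thus $q$ is a real amplitude at scale $\rho$.
Moreover $|q\beta|\leq\eta$, and for $\rho\leq|\mu_k|<2\rho$,
\[
|q(\mu_k)b_k|\geq\min\{\eta,|b_k|\}/\sqrt2\gtrsim\rho^{-2p}.
\]

Let $g$ be given by Lemma~\ref{lem:moments}, with
$a_k=\xi_k/(q(\mu_k)b_k)$ for $\rho\leq|\mu_k|<2\rho$ and $a_k=0$ for
the other indices. Then $\|g\|_{L^2}\lesssim m$ and $\theta_\rho g=g$.
With the notation of Lemma~\ref{lem:split}, we set
\[
v=Eg_1+UEg_2\quad\text{(nonlinear case)},\qquad
v=Eg\quad\text{(linear case)}.
\]
Then $\hat v\in C_c^\infty(\RR)$, and $v$ depends on $\xi$ as claimed.
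Since $e^{2\pi i\kappa(\mu_k)}=1$, in both cases
\[
b_k\hat v(\mu_k)=b_kq(\mu_k)\hat g(\mu_k)=\xi_k\qquad(k\in\ZZ^*).
\]
In the nonlinear case $\|v\|_{L^\infty}\lesssim m\lesssim1$. In the
linear case
$\|v\|_{L^\infty}\lesssim\|q\|_{L^2}\|g\|_{L^2}\lesssim\rho^{1/2}m=1$.
This proves \eqref{eq:pulse1}.

If $|t|\geq L\rho$ and $s\in\operatorname{supp}\theta_\rho$, then
$|t-s|\geq|t|/2\geq L_1\rho$. The functions $\theta_\rho g$,
$\theta_\rho g_1$ and $\theta_\rho g_2$ have $L^1$ norm $O(\rho^{1/2})$.
By \eqref{eq:tail}, $|v(t)|+|v'(t)|\leq C_N\rho^{1/2}|t|^{-N}$. Taking
$N\geq\gamma+4$, we obtain \eqref{eq:pulse2}.

In view of \eqref{eq:pulse2}, it is enough to prove \eqref{eq:pulse3}
for $J\subset[-L\rho,L\rho]$. The function $w=\beta(D)v$ satisfies
\[
\|w\|_{L^2}\leq2\eta\|g\|_{L^2}\lesssim\rho^{-3/2}.
\]
Fix a smooth function $\tilde\chi$, supported in
$\{\frac14\leq|\om|\leq8\}$ and equal to $1$ on the support of $\chi$.
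Let $\e_k=1$ if $\rho/8\leq|\mu_k|\leq16\rho$, and $\e_k=0$ otherwise.
By \eqref{eq:interp}, the function
\[
\Gamma_k(\om)=\tilde\chi(\om/\rho)\,
\frac{b_k-\e_k\beta(\om)}{i(\om-\mu_k)}
\]
is smooth, and
\begin{equation}\label{eq:primitive}
b_ke^{-i\mu_ks}v(s)=\e_ke^{-i\mu_ks}w(s)
+\frac{\rm d}{{\rm d}s}\left[e^{-i\mu_ks}(\Gamma_k(D)v)(s)\right].
\end{equation}
We claim that $|\Gamma_k^{(n)}|\lesssim d_k\rho^{-n}$ for $n=0,1,2$,
where
\[
d_k=|b_k|/\rho\quad\text{if }\e_k=0,\qquad
d_k=\rho^{-2}\quad\text{if }\e_k=1.
\]
If $\e_k=0$, or if $\om$ and $\mu_k$ have opposite signs, this follows
from $|\om-\mu_k|\geq\rho/8$ and \eqref{eq:symbols}. In the remaining
case the fraction in $\Gamma_k$ equals
$i\int_0^1\beta'(\mu_k+x(\om-\mu_k))\dd x$, and \eqref{eq:symbols}
applies again.

The kernel of $\Gamma_k(D)$ is therefore
$O(d_k\rho(1+\rho|t|)^{-2})$, so that
$\|\Gamma_k(D)v\|_{L^\infty}\lesssim d_k$. Only $O(\rho^2)$ indices have
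$\e_k=1$, and $(b_k)\in l^2$. Hence $\|(d_k)\|_{l^2}\lesssim1/\rho$. We
integrate \eqref{eq:primitive} over $J$ and use the second part of
Lemma~\ref{lem:moments} to get
\[
\Big\|\int_J\TT_{-s}Bv(s)\dd s\Big\|
\lesssim\rho^{1/2}\|w\|_{L^2}+\rho^{-1}\lesssim\rho^{-1}.
\]
This is \eqref{eq:pulse3}.
\end{proof}

A train of such inputs removes all frequencies below $R$ in a time of
order $R^\gamma$, while the state grows at most by a constant factor.

\begin{proposition}\label{prop:stage}
For every dyadic $R\geq1$ there are a time $\tau_R\asymp R^\gamma$ and a
Lipschitz map $\mathcal G_R:X\to C[0,\tau_R]$, linear in the linear
case, with the following property. The trajectory with initial state
$x\in X$ and input $u=\mathcal G_R(x)$ satisfies
\begin{gather}
\|z(t)\|\lesssim\|x\|\qquad(0\leq t\leq\tau_R),\label{eq:stage1}\\
\|z(\tau_R)-\TT_{\tau_R}P_{\geq R}\,x\|_1\lesssim R^{-1}\|x\|.
\label{eq:stage2}
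\end{gather}
If $x\in X_1$, then also $\|u\|_{L^\infty}\lesssim\|x\|_1$.
\end{proposition}

\begin{proof}
Since $\mu_1>\frac12$, we have $x-P_{\geq R}\,x=\sum_{\rho<R}P_\rho x$,
the sum being over dyadic numbers. Cut each $P_\rho x$ into
$n_\rho=\lceil\rho^{\gamma-1}\rceil$ equal pieces. Call all these pieces
$\xi^\nu$, and let $\rho_\nu$ be the scale of $\xi^\nu$. The sum of any
subfamily of the $\xi^\nu$ has norm at most $\|x\|$. Moreover,
\begin{equation}\label{eq:pieces}
\rho_\nu^{\gamma-1}\|\xi^\nu\|\leq\|P_{\rho_\nu}x\|,\qquad
\sum_\nu\frac{\|\xi^\nu\|}{\rho_\nu}
=\sum_{\rho<R}\frac{\|P_\rho x\|}{\rho}\leq4\|x\|.
\end{equation}
Put $\tau_R=2R+2L\sum_{\rho<R}\rho\,n_\rho\asymp R^\gamma$. Divide
$[R,\tau_R-R]$, independently of $x$, into consecutive intervals
$J_\nu=[s_\nu-L\rho_\nu,s_\nu+L\rho_\nu]$. Let $v_\nu$ be the function
that Proposition~\ref{prop:pulse} associates to $-\TT_{s_\nu}\xi^\nu$,
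and let $u_\nu(t)=v_\nu(t-s_\nu)$. Then
$\int_\RR\TT_{-s}Bu_\nu(s)\dd s=-\xi^\nu$. We define $\mathcal G_R(x)$
as the restriction of $u=\sum_\nu u_\nu$ to $[0,\tau_R]$.

Let $t\in[0,\tau_R]$ and consider $\int_0^t\TT_{-s}Bu_\nu(s)\dd s$. If
$t\notin J_\nu$, then by \eqref{eq:pulse2} this integral equals
$-\xi^\nu$ or $0$, up to an error $O(\|\xi^\nu\|/\rho_\nu)$. For the at
most two indices with $t\in J_\nu$, it is $O(\|x\|)$ by
\eqref{eq:pulse3} and \eqref{eq:pieces}. Summing over $\nu$ and using
\eqref{eq:duhamel} and \eqref{eq:pieces}, we obtain \eqref{eq:stage1}.
In the same way, \eqref{eq:pulse1} and \eqref{eq:pulse2} give
$|u(t)|\lesssim\sup_\rho\rho\|P_\rho x\|+\|x\|\lesssim\|x\|_1$.

Finally,
\[
\TT_{-\tau_R}z(\tau_R)-P_{\geq R}\,x
=-\int_{\RR\setminus[0,\tau_R]}\TT_{-s}Bu(s)\dd s .
\]
An integration by parts shows that this vector is in $X_1$, with norm at
most
\[
\|B\|\Big(|u(0)|+|u(\tau_R)|
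+\int_{\RR\setminus[0,\tau_R]}|u'(s)|\dd s\Big).
\]
Outside $(0,\tau_R)$ we have $|s-s_\nu|\geq R+L\rho_\nu$. By
\eqref{eq:pulse2} and \eqref{eq:pieces}, the last expression is
$\lesssim R^{-2}\sum_\nu\|\xi^\nu\|\lesssim R^{-1}\|x\|$.
\end{proof}

\section{Eigenvalues and eigenvectors for a static
feedback}\label{sec:eigen}

In this section $h$ is any strategic profile. For a functional $F$ we
write $F_k=Fe_k$. Thus $F\in\Lscr(X_r,\CC)$ means that
$\sum_k|F_k|^2/|k|^r<\infty$.

By \eqref{eq:gap} there is $d>0$ such that
$|\mu_j-\mu_k|\geq2d/|\mu_k|$ for all $j\neq k$. Let $\Delta_k$ be the
closed disc with centre $i\mu_k$ and radius $d/|\mu_k|$. For
$s\in\Delta_k$ and $j\neq k$ we have
$|s-i\mu_j|\geq\frac12|\mu_k-\mu_j|$. We define
\[
\Nscr_k=\Big\{j\in\ZZ^*:\ j\neq k,\ \frac12\leq\frac jk\leq2\Big\},
\qquad m_{kj}(s)=\frac{1}{|\mu_k|(s-i\mu_j)}\quad(j\in\Nscr_k),
\]
and $m_{kj}=0$ for $j\notin\Nscr_k$.

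\begin{lemma}\label{lem:matrix}
For $s\in\Delta_k$ and $j\neq k$ we have
\begin{equation}\label{eq:decomp}
\frac{b_j}{s-i\mu_j}=a_{kj}(s)+b_k|\mu_k|\,m_{kj}(s),
\end{equation}
where
\begin{gather}
|a_{kj}(s)|\lesssim\frac1{|k|}\quad(j\in\Nscr_k),\qquad
|a_{kj}(s)|\lesssim\frac{|b_j|}{|\mu_j|+|\mu_k|}\quad(j\notin\Nscr_k),
\label{eq:akj}\\
m_{kj}(s)=\frac2{i(k-j)}
+O\Big(\frac1{(k-j)^2}+\frac1{|k|+|j|}\Big).\label{eq:mkj}
\end{gather}
For $r\in[0,1]$ and any points $s_k\in\Delta_k$, the matrix
$\big(m_{kj}(s_k)\,|j/k|^{r/2}\big)$ is bounded on $l^2(\ZZ^*)$,
uniformly in the choice of these points.
\end{lemma}

\begin{proof}
If $j\notin\Nscr_k$, then $|k-j|\asymp|k|+|j|$, and both estimates
follow from \eqref{eq:gap}. Let $j\in\Nscr_k$. Then
$a_{kj}(s)=(b_j-b_k)/(s-i\mu_j)$, and \eqref{eq:akj} follows from the
bound on $\beta'$. For some $\om$ between $\mu_j$ and $\mu_k$,
\[
\frac{k-j}{\mu_k-\mu_j}=\kappa'(\om)
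=2|\mu_k|+O\Big(\frac{|k-j|}{|\mu_k|}\Big).
\]
This gives \eqref{eq:mkj} at $s=i\mu_k$. Moving $s$ within $\Delta_k$
changes $m_{kj}(s)$ by $O((k-j)^{-2})$.

For $j\in\Nscr_k$ we have $|j/k|^{r/2}=1+O(|k-j|/|k|)$. Hence
$m_{kj}(s)|j/k|^{r/2}$ also satisfies \eqref{eq:mkj}. The matrices with
off-diagonal entries $1/(k-j)$ and $1/(|k|+|j|)$ are bounded on $l^2$ by
Hilbert's inequalities \cite[Chapters VIII and IX]{HLP}. The one with
entries $(k-j)^{-2}$ is bounded by Young's inequality.
\end{proof}

For $F\in\Lscr(X_1,\CC)$ we have $\sum_j|b_jF_j|/|\mu_j|<\infty$. Hence
the function
\[
G_k(s)=\sum_{j\neq k}\frac{b_jF_j}{s-i\mu_j}
\]
is holomorphic in a neighbourhood of $\Delta_k$.

\begin{lemma}\label{lem:rouche}
Suppose that $|G_k|\leq\frac12$ on $\Delta_k$ and that
$|b_kF_k|<d/(2|\mu_k|)$. Then $A+BF$ has an eigenvalue
$\lambda_k\in\Delta_k$ and a corresponding eigenvector $\psi_k\in X_1$
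such that, with $\tilde F_k=F_k/(1-G_k(\lambda_k))$,
\begin{equation}\label{eq:eigen}
\lambda_k=i\mu_k+b_k\tilde F_k,\qquad
\psi_k=e_k+\tilde F_k\sum_{j\neq k}\frac{b_j}{\lambda_k-i\mu_j}\,e_j .
\end{equation}
\end{lemma}

\begin{proof}
By Rouch\'e's theorem, $(s-i\mu_k)(1-G_k(s))-b_kF_k$ has a zero
$\lambda_k$ in $\Delta_k$. This gives the first formula. The vector
$\psi_k$ is in $X_1$ because $(b_j)\in l^2$, and
$F\psi_k=F_k+\tilde F_kG_k(\lambda_k)=\tilde F_k$. Comparing
coordinates, we find $(A+BF)\psi_k=\lambda_k\psi_k$.
\end{proof}

\begin{proposition}\label{prop:riesz}
Let $F\in\Lscr(X_1,\CC)$ be such that $\sigma_k:=-b_kF_k>0$ for all
$k\in\ZZ^*$, and
\begin{equation}\label{eq:small}
\mu_k\sigma_k\to0,\qquad\max_{\Delta_k}|G_k|\to0\qquad(|k|\to\infty).
\end{equation}
Then $F$ is a strongly stabilizing static feedback. There is $k_0$ such
that, for $|k|\geq k_0$, the operator $A+BF$ has eigenvalues
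$\lambda_k=i\mu_k-\sigma_k(1+o(1))$ with
$\re\lambda_k\leq-\sigma_k/2$, and
\begin{equation}\label{eq:norm}
\|\TT^F_t\|_{\Lscr(X_1,X)}\sim\sup_{|k|\geq k_0}
\frac{e^{t\re\lambda_k}}{|\mu_k|}\qquad(t\to\infty).
\end{equation}
\end{proposition}

\begin{proof}
Put $A_F=A+BF$. Since $\|F(s-A)^{-1}\|\to0$ as $s\to+\infty$, all large
real $s$ are in the resolvent set of $A_F$. In particular $A_F$ is
closed, and its resolvent is compact.

We first show that every eigenvalue $\lambda$ of $A_F$ has a negative
real part. An eigenvector $x$ satisfies $(\lambda-i\mu_j)x_j=b_jFx$. If
$Fx=0$, then $x$ is a multiple of some $e_k$, which contradicts
$F_k\neq0$. So we may assume that $Fx=1$. Then $\lambda\neq i\mu_j$ for
all $j$, and $1=-\sum_j\sigma_j/(\lambda-i\mu_j)$. Taking real parts, we
get $\re\lambda<0$.

By \eqref{eq:small}, Lemma~\ref{lem:rouche} applies for $|k|\geq k_0$
and gives eigenvalues as stated, if $k_0$ is large. Define
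$Ke_k=\psi_k-e_k$ for $|k|\geq k_0$ and $Ke_k=0$ otherwise. By
\eqref{eq:decomp} and \eqref{eq:eigen}, the nonzero entries of $K$ are
\[
\langle Ke_k,e_j\rangle=\tilde F_k\,a_{kj}(\lambda_k)
+b_k\tilde F_k|\mu_k|\,m_{kj}(\lambda_k).
\]
By \eqref{eq:akj}, $\sum_j|a_{kj}(\lambda_k)|^2\lesssim1/|k|$. The first
term is thus a Hilbert--Schmidt matrix whose squared norm is
$\lesssim\sum_{|k|\geq k_0}|F_k|^2/|k|$. The second term is the product
of a bounded matrix and of a diagonal one whose entries are at most
$2|\mu_k|\sigma_k$ in modulus. Hence $K$ is compact, and
$\|K\|\leq\frac12$ after increasing $k_0$. So $V=I+K$ is invertible.

Let $\Lambda$ be the diagonal operator with domain $X_1$ and entries
$\lambda_k$ for $|k|\geq k_0$ and $i\mu_k-1$ for $|k|<k_0$. On finite
combinations of the $e_k$ we have $V^{-1}A_FV=\Lambda+K_0$, where $K_0$
is bounded and vanishes on $e_k$ for $|k|\geq k_0$. Since $A_F$ is
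closed, $V^{-1}A_FV$ extends the generator $\Lambda+K_0$. Their
resolvent sets intersect, so the two operators are equal. Thus $A_F$
generates a semigroup $\TT^F$.

The closed span $Y$ of the $\psi_k$, $|k|\geq k_0$, has finite
codimension, and $\TT^F_t=Ve^{t\Lambda}V^{-1}$ on $Y$. Let $Q$ be the
quotient map onto $X/Y$ and let $A'$ generate the induced semigroup, so
that $QA_F=A'Q$ on $X_1$. If $\lambda$ is in the resolvent set of $A_F$,
then $\lambda-A'$ is onto, hence invertible, and
$Q(\lambda-A_F)^{-1}=(\lambda-A')^{-1}Q$. Let $\Pi$ be the Riesz
projection of $A_F$ for the finitely many eigenvalues of $A'$. It has
finite rank, and $Q\Pi=Q$, that is, $(I-\Pi)X\subset Y$. Therefore
\[
\TT^F_t=\TT^F_t\Pi+Ve^{t\Lambda}V^{-1}(I-\Pi).
\]
The first term decays exponentially. The second is bounded and tends to
zero strongly. So $F$ is strongly stabilizing.

Put $Z_t=e^{t\Lambda}A^{-1}$. Using $A^{-1}=A_F^{-1}(I+BFA^{-1})$, we
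find
\[
\TT^F_tA^{-1}=\TT^F_t\Pi A^{-1}+VZ_tW,\qquad
W=A\Lambda^{-1}V^{-1}(I-\Pi)(I+BFA^{-1}).
\]
Both $V-I$ and $W-I$ are compact. Each entry of the diagonal operator
$Z_t$ decays exponentially, while $\|Z_t\|$ decays more slowly than any
exponential, because $\re\lambda_k\to0$. Hence $Z_t/\|Z_t\|$ and its
adjoint tend to zero strongly. The product of $Z_t/\|Z_t\|$ with a
compact operator, on either side, then tends to zero in norm. It follows
that $\|\TT^F_tA^{-1}\|\sim\|Z_t\|$, which is \eqref{eq:norm}.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

The negative parts of Theorem~\ref{th:main} rest on the next inequality.
The input does not appear in it, because it can be recovered from the
lowest mode.

\begin{lemma}\label{lem:dual}
Let $h$ be strategic and let $(a_k)_{k\in\NN}$ have finite support. Put
\[
S(t)=\sum_ka_ke^{-i\mu_kt},\qquad
\ell(x)=\sum_k\frac{a_k}{b_k}\,x_k\quad(x\in X),
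\]
and let $\|\ell\|$ be the norm of $\ell$ on $X$. For every trajectory
$z$ and every $T>0$,
\begin{multline}\label{eq:dual}
|\ell(z_0)|\lesssim\|\ell\|\,\|z(T)\|+|z_1(0)S(0)|+|z_1(T)S(T)|\\
+\int_0^T|z_1(t)|\,\big(|S(t)|+|S'(t)|\big)\dd t ,
\end{multline}
with a constant that depends only on $b_1$.
\end{lemma}

\begin{proof}
By \eqref{eq:duhamel},
$\ell(\TT_{-T}z(T))-\ell(z_0)=\int_0^TS(t)u(t)\dd t$. We substitute
$u=(\dot z_1-i\mu_1z_1)/b_1$ and integrate by parts.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
$1.$ We use Proposition~\ref{prop:stage} with $\gamma=1/\alpha_p$. Let
$t_0=0$ and $t_{n+1}=t_n+\tau_{2^n}$, and let
$\mathcal F_n(x)$ be $\mathcal G_{2^n}(x)$ translated to
$[t_n,t_{n+1}]$. By \eqref{eq:stage2}, the vectors
$x^n=\TT_{-t_n}z(t_n)$ satisfy
\[
x^{n+1}=P_{\geq2^n}x^n+y^n,\qquad\|y^n\|_1\lesssim2^{-n}\|x^n\|.
\]
Hence $\|x^{n+1}\|\leq(1+C2^{-n})\|x^n\|$. This gives
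$\|x^n\|\lesssim\|z_0\|$ and $\sum_n\|y^n\|_1\lesssim\|z_0\|$. By
induction,
\[
x^{n+1}=P_{\geq2^n}\Big(z_0+\sum_{j<n}y^j\Big)+y^n .
\]
Since $\|P_{\geq R}\,y\|\leq\|y\|_1/R$, we obtain
\[
\|x^{n+1}\|\leq\|P_{\geq2^n}z_0\|+C2^{-n}\|z_0\|.
\]
Together with \eqref{eq:stage1}, this shows that the feedback is
strongly stabilizing. If $z_0\in X_1$, then
$\|x^n\|_1\lesssim\|z_0\|_1$, which gives the bound on $u$. Moreover,
for $t\in[t_n,t_{n+1}]$ we have $\|z(t)\|\lesssim2^{-n}\|z_0\|_1$ and
$1+t\lesssim2^{n\gamma}$. So the feedback achieves the rate
$(1+t)^{-1/\gamma}$.

\medskip
$2.$ We may assume that $h$ is strategic. Suppose that for each
$z_0\in X_1$ there are an input and a number $M(z_0)$ such that
$\|z(t)\|\leq M(z_0)f(t)$ for all $t\geq0$. For large integers $\rho$ we
shall find functionals $\ell_\rho\neq0$, involving only modes with
$0<\mu_k\leq2\rho$, and positive numbers $\e_\rho\to0$, independent of
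$z_0$, such that
\begin{equation}\label{eq:goal}
\rho\,|\ell_\rho(z_0)|/\|\ell_\rho\|\leq M(z_0)\,\e_\rho .
\end{equation}
The functionals $\rho\,\ell_\rho/(\e_\rho\|\ell_\rho\|)$ are then
pointwise bounded on $X_1$, while their norms on $X_1$ are at least
$1/(2\e_\rho)$. This contradicts the uniform boundedness principle.

Fix a nonzero function $\vartheta\in C_c^\infty(1,2)$. In both cases
below we apply Lemma~\ref{lem:dual} with bounded coefficients supported
where $k\asymp\rho^2$, and with $T$ a power of $\rho$. Since
$\mu_k=\sqrt k+O(e^{-k})$, replacing $\mu_k$ by $\sqrt k$ changes $S$
and $S'$ on $[0,T]$ by $O(\rho^{-N})$ for every $N$. We call the
modified sum $S_0$.

\smallskip
\emph{Case 1: $h$ is arbitrary and $f(t)=o(1/t)$.} This includes the
case $p\leq\frac34$. Take $a_k=(-1)^k\vartheta(k/\rho^2)$ and $T=\rho$.
The Poisson summation formula gives
\[
S_0(t)=\rho^2\sum_{j\ {\rm odd}}\int_1^2\vartheta(y)
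\exp\Big[i\rho^2\Big(j\pi y-\frac t\rho\sqrt y\Big)\Big]\dd y .
\]
For $0\leq t\leq\rho$, the derivative in $y$ of
$j\pi y-(t/\rho)\sqrt y$ is at least $|j|$ in modulus, and the higher
derivatives are bounded. By repeated integration by parts, $S$ and $S'$
are $O(\rho^{-N})$ on $[0,T]$ for every $N$. Also
$\|\ell_\rho\|\gtrsim1$. Hence \eqref{eq:dual} gives \eqref{eq:goal}
with $\e_\rho=C(\rho f(\rho)+1/\rho)$.

\smallskip
\emph{Case 2: $({\rm U}_p)$ holds with $p>\frac34$.} Now
$\gamma=1/\alpha_p=2p-\frac12>1$. Take $T=\rho^\gamma$ and
\[
a_{n^2}=\vartheta(n/\rho)\quad(n\in\NN),\qquad
a_k=0\quad\text{if $k$ is not a square}.
\]
By $({\rm U}_p)$,
$\|\ell_\rho\|\gtrsim\rho^{2p+1/2}=\rho^{\gamma+1}$. This time the
Poisson formula gives
\[
S_0(t)=\sum_n\vartheta(n/\rho)e^{-int}
=\rho\sum_{j\in\ZZ}\hat\vartheta\big(\rho(t+2\pi j)\big).
\]
Thus $|S|\lesssim\rho$, and the integral of $|S|+|S'|$ over any
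subinterval of $[0,T]$ of length at most $2\pi$ is $O(\rho)$. As $f$ is
nonincreasing, \eqref{eq:dual} gives \eqref{eq:goal} with
\[
\e_\rho=C\rho f(T)+C\rho^{1-\gamma}\Big(f(0)+\int_0^Tf(t)\dd t\Big).
\]
Since $f(t)=o(t^{-1/\gamma})$ and $\gamma>1$, we have $f(T)=o(1/\rho)$
and $\int_0^Tf=o(\rho^{\gamma-1})$. So $\e_\rho\to0$.

\medskip
$3.$ The positive statement is proved exactly as assertion 1, using the
linear case $\gamma=2p$ of Proposition~\ref{prop:stage}.

Now assume $({\rm U}_p)$, and suppose that a linear control law achieves
a rate $f(t)=o(t^{-1/(2p)})$. Then $h$ is strategic. For $k\in\NN$, let
$z^k$ be the trajectory that this law produces from $e_k/\mu_k$. These
initial states are orthonormal in $X_1$. For fixed $t$, the map
$z_0\mapsto z_1(t)$ is a linear functional on $X_1$ of norm at most
$Mf(t)$. By Bessel's inequality,
\begin{equation}\label{eq:bessel}
\sum_{k\in\NN}|z^k_1(t)|^2\leq M^2f(t)^2 .
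\end{equation}
Let $\rho$ be large, let $T=\rho^{2p}$ and let $\rho\leq\mu_k<2\rho$.
Lemma~\ref{lem:dual}, with $\ell(x)=x_k$ and $S(t)=b_ke^{-i\mu_kt}$,
gives
\[
1\lesssim\rho f(T)+\rho^{2-2p}\int_0^T|z_1^k(t)|\dd t .
\]
The number of these $k$ is comparable to $\rho^2$. By \eqref{eq:bessel},
the average of $|z_1^k(t)|$ over them is $O(f(t)/\rho)$. Hence
\[
1\lesssim\rho f(T)+\rho^{1-2p}\int_0^Tf(t)\dd t .
\]
Since $2p>1$, the right-hand side tends to zero as $\rho\to\infty$,
which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:static}]
$1.$ We use three elementary facts. First, $k^rb_k^2\lesssim1$ by
\eqref{eq:gap}. Second, a nonincreasing summable sequence is $o(1/k)$.
Third,
\[
f^\sharp(s')\leq f^\sharp(s)\leq f^\sharp(s')+\log(s'/s)
\qquad(s<s'),
\]
so $f^\sharp$ is either identically infinite, or finite and continuous.

\smallskip
\emph{Necessity.} Let $F$ be a static feedback of order $r$ that
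achieves $f$. Put
\[
w_k=\max_{s\in\Delta_k}\Big|\sum_jm_{kj}(s)F_j\Big|,\qquad
\delta_k=|b_k|\,(|F_k|+w_k).
\]
We apply Lemma~\ref{lem:matrix} at points $s_k$ where the maxima are
attained. This gives $\sum_kw_k^2/|k|^r<\infty$, and therefore
\begin{equation}\label{eq:deltak}
\sum_{k\in\NN}\frac{\delta_k^2}{k^rb_k^2}<\infty .
\end{equation}
By \eqref{eq:akj}, for $s\in\Delta_k$,
\[
\sum_{j\neq k}|a_{kj}(s)F_j|\lesssim
\Big(\sum_{j\in\Nscr_k}\frac{|F_j|^2}{|j|}\Big)^{1/2}
+\sum_j\frac{|b_jF_j|}{|\mu_j|+|\mu_k|},
\]
which tends to zero as $k\to\infty$. Hence \eqref{eq:decomp} gives
$\max_{\Delta_k}|G_k|\leq\mu_k\delta_k+o(1)$. So there is $c>0$ such
that Lemma~\ref{lem:rouche} applies to every large $k$ with
$\delta_k\leq ck^{-1/2}$. For these $k$ it gives an eigenvalue with
$|\lambda_k-i\mu_k|\leq2\delta_k$.

The operator $A+BF$ is closed, so its graph norm is equivalent to
$\|\cdot\|_1$. Thus $\|\psi_k\|_1\lesssim\sqrt k\,\|\psi_k\|$. Taking
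$z_0=\psi_k$ in \eqref{eq:achieve} and increasing $M$, we get
$e^{-2\delta_kt}\leq M\sqrt k\,f(t)$ for all $t\geq0$. This implies
$f^\sharp(M\sqrt k)\leq2\delta_k$. Whether or not
$\delta_k\leq ck^{-1/2}$, we conclude that for all large $k$
\[
\nu_k:=\min\big\{f^\sharp(M\sqrt k),\,k^{-1/2}\big\}\lesssim\delta_k .
\]
By \eqref{eq:deltak}, the nonincreasing sequence $(\nu_k^2)$ is
summable, so $\nu_k=o(k^{-1/2})$. Hence $\nu_k=f^\sharp(M\sqrt k)$ for
large $k$. In particular $f^\sharp$ is finite, and \eqref{eq:series}
follows from \eqref{eq:deltak}.

\smallskip
\emph{Sufficiency.} Assume \eqref{eq:series}. By the facts above,
$f^\sharp$ is finite and continuous, and $f^\sharp(x)=o(1/x)$. Define
\[
\sigma(x)=\frac2{\log2}\int_x^{2x}f^\sharp(Ms)\,\frac{{\rm d}s}s,\qquad
\sigma_k=\sigma(\sqrt{|k|}),\qquad F_k=-\frac{\sigma_k}{b_k}.
\]
Then
\begin{equation}\label{eq:sigma}
0<2f^\sharp(2Mx)\leq\sigma(x)\leq2f^\sharp(Mx),\qquad
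\sigma'(x)=o(x^{-2})\quad(x\to\infty).
\end{equation}
In particular $F\in\Lscr(X_r,\CC)$ and $\mu_k\sigma_k\to0$. For
$s\in\Delta_k$ we write
\[
-G_k(s)=\sum_{j\notin\Nscr_k,\,j\neq k}\frac{\sigma_j}{s-i\mu_j}
+\sum_{j\in\Nscr_k}\frac{\sigma_j-\sigma_k}{s-i\mu_j}
+\sigma_k|\mu_k|\sum_{j\in\Nscr_k}m_{kj}(s).
\]
The first sum is bounded by $C\sum_j|b_jF_j|/(|\mu_j|+|\mu_k|)$, which
tends to zero. The second sum has $O(|k|)$ terms, and they are uniformly
$o(1/|k|)$ by \eqref{eq:sigma} and \eqref{eq:gap}. The third sum is
$O(1)$ by \eqref{eq:mkj}, since $\sum_{j\in\Nscr_k}1/(k-j)=O(1)$. Thus
\eqref{eq:small} holds.

By Proposition~\ref{prop:riesz}, $F$ is strongly stabilizing, and
$\re\lambda_k\leq-f^\sharp(2M\sqrt{|k|})$ for $|k|\geq k_0$. This means
that $e^{t\re\lambda_k}\leq2M\sqrt{|k|}\,f(t)$ for $t\geq1$. By
\eqref{eq:norm}, $F$ achieves $f$.

Finally, let $f(t)=(1+t)^{-\alpha}$. The substitution $t=s^{1/\alpha}x$
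in \eqref{eq:sharp} shows that $f^\sharp(s)\asymp s^{-1/\alpha}$ for
$s\geq1$. This gives the stated form of the condition.

\medskip
$2.$ For $F=-B^*$ we have $\sigma_k=b_k^2\lesssim1/|k|$. By
\eqref{eq:gap},
\[
\max_{\Delta_k}|G_k|\lesssim\frac{\|B\|^2}{|\mu_k|}
+\sum_{j\in\Nscr_k}\frac{|\mu_k|}{|k|\,|k-j|}
\lesssim\frac{\log(1+|k|)}{\sqrt{|k|}} .
\]
So Proposition~\ref{prop:riesz} applies, and $\re\lambda_k\sim-b_k^2$.
The supremum in \eqref{eq:norm} and the one that defines $\Theta$ both
decay more slowly than any exponential. For large $t$, neither changes
when finitely many indices are discarded. Since
$|\mu_k|\sim\sqrt{|k|}$, the assertion follows.
\end{proof}

\begin{remark}
In the first assertion of Theorem~\ref{th:main}, the sampling times can
instead be determined by the state, so that the rule does not depend on
the elapsed time. At a sampling time $t_n$ with state $x\neq0$, apply
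$\mathcal G_R(x)$ for a time $\tau_R$, where $R$ is the least dyadic
number such that $R\geq R_0$ and $\|P_{\geq R}\,x\|\leq\|x\|/4$. If the
constant $R_0$ is large, then by \eqref{eq:stage2} each step at least
halves the norm of the state, and $\|z(t_n)\|_1\lesssim\|z_0\|_1$.
Consequently $R\lesssim\|z_0\|_1/\|z(t_n)\|$. Summing a geometric
series, we get $1+t_{n+1}\lesssim(\|z_0\|_1/\|z(t_n)\|)^{1/\alpha_p}$.
With \eqref{eq:stage1}, this gives the same rate $(1+t)^{-\alpha_p}$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Lannes}
D.~Lannes, The Water Waves Problem: Mathematical Analysis and
Asymptotics, American Math. Soc., Providence, RI, 2013.

\bibitem{RR}
R.~M. Reid, D.~L. Russell, Boundary control and stability of linear
water waves, SIAM J. Control Optim. 23 (1985) 111--121.

\bibitem{Mottelet}
S.~Mottelet, Controllability and stabilization of a canal with wave
generators, SIAM J. Control Optim. 38 (2000) 711--735.

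\bibitem{STW}
P.~Su, M.~Tucsnak, G.~Weiss, Stabilizability properties of a linearized
water waves system, Systems Control Lett. 139 (2020) 104672,
arXiv:2003.10123.

\bibitem{CPSST}
R.~Chill, L.~Paunonen, D.~Seifert, R.~Stahn, Y.~Tomilov, Non-uniform
stability of damped contraction semigroups, Anal. PDE 16 (2023)
1089--1132, arXiv:1911.04804.

\bibitem{Sun}
S.-H. Sun, On spectrum distribution of completely controllable linear
systems, SIAM J. Control Optim. 19 (1981) 730--743.

\bibitem{XS}
C.-Z. Xu, G.~Sallet, On spectrum and Riesz basis assignment of
infinite-dimensional linear systems by bounded linear feedbacks, SIAM J.
Control Optim. 34 (1996) 521--541.

\bibitem{LT}
I.~Lasiecka, R.~Triggiani, Finite rank, relatively bounded perturbations
of semigroups generators. Part II: Spectrum and Riesz basis assignment
with applications to feedback systems, Ann. Mat. Pura Appl. 143 (1986)
47--100.

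\bibitem{Reid83}
R.~M. Reid, Feedback placement of eigenvalues for a Hilbert space
oscillator, Internat. J. Control 38 (1983) 237--244.

\bibitem{Reid87}
R.~M. Reid, Water waves: eigenvalue placement by linear feedback (1987),
\url{https://digitalcommons.mtu.edu/michigantech-p/9089}.

\bibitem{Pau}
L.~Paunonen, Polynomial stability of semigroups generated by operator
matrices, arXiv:1311.6960.

\bibitem{Guth}
L.~Guth, Large value estimates in number theory, harmonic analysis, and
computer science, arXiv:2503.07410.

\bibitem{MV}
H.~L. Montgomery, R.~C. Vaughan, Hilbert's inequality, J. London Math.
Soc. (2) 8 (1974) 73--82.

\bibitem{HLP}
G.~H. Hardy, J.~E. Littlewood, G.~P\'olya, Inequalities, 2nd ed.,
Cambridge University Press, Cambridge, 1952.

\end{thebibliography}

\end{document}
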